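\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\I}{I}
\newcommand{\II}{I\!\!I}
\newcommand{\III}{I\!\!I\!\!I}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\G}{\mathscr{G}(M)}
\newcommand{\Conv}{\mathcal{C}}
\newcommand{\Data}{\mathcal{D}}
\newcommand{\Neu}{\mathcal{N}}
\newcommand{\Hess}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Bk}{B_k^{\mathfrak{c}}}
\newcommand{\dM}{{\partial M}}
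\newcommand{\1}{\mathbf{1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\wed}[2]{\langle #1\wedge #2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}

\title[Second fundamental forms and simultaneous uniformization]{Second fundamental forms and simultaneous uniformization of hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $k\in(-1,0)$, the convex co-compact hyperbolic structures of a $3$-manifold are parametrized by the conformal class of the second fundamental form of their surfaces of constant curvature $k$. The Lagrangian submanifold in Mazzoli's Kleinian reciprocity theorem is therefore the graph of an exact form over the whole Teichm\"uller space, and his conditional quasi-Fuchsian reciprocity always holds. More generally, any conformal structure $c$ and any function $K$ with values in $(-1,0]$, not identically zero on any boundary component, are the conformal class of the second fundamental form and the Gaussian curvature of the boundary of a unique hyperbolic metric with strictly convex boundary. The bound $K\le 0$ is optimal: uniqueness fails for arbitrarily small functions $K$ that change sign.
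\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M$ be a compact, connected, oriented $3$-manifold whose boundary is a non-empty union of surfaces of genus at least $2$, possibly compressible. We assume that the interior of $M$ carries a convex co-compact hyperbolic metric, and we write $\G$ for the space of isotopy classes of such metrics. By the Ahlfors--Bers theorem, the conformal structure at infinity identifies $\G$ with the Teichm\"uller space $\Teich_\dM$.

Labourie \cite{Lab91} showed that the complement of the convex core is foliated by \emph{$k$-surfaces}, that is, convex surfaces of constant Gaussian curvature $k\in(-1,0)$. Let $M_k$ be the compact region that they bound, and let $\I_k$, $\II_k$, $\III_k$ and $H_k$ be the fundamental forms and the mean curvature of $\partial M_k$. If $c_k$ is the conformal class of $\II_k$, the $c_k$-traceless part of $\sqrt{k+1}\,\I_k$ is the real part of a holomorphic quadratic differential $q_k$ \cite{Lab92b}. These data define smooth maps
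\[
\phi_k=(c_k,q_k)\colon\G\longrightarrow T^*\Teich_\dM,\qquad \Bk=c_k\colon\G\longrightarrow\Teich_\dM .
\]
Mazzoli \cite{Maz19} proved that $(c_k,q_k)$ tends to the conformal structure and the Schwarzian at infinity as $k$ goes to $0$. He also found a Schl\"afli formula for the function
\[
W_k=\Vol(M_k)-\frac14\int_{\partial M_k}H_k\,da ,
\]
and he showed that $\phi_k(\G)$ is Lagrangian \cite[Theorem~E]{Maz19}, which extends McMullen's Kleinian reciprocity \cite{McM00}. He left open whether $\Bk$ is a diffeomorphism, already for quasi-Fuchsian manifolds \cite[Section~5.1]{Maz19}. Our first result answers this question for every $M$, and strengthens his theorem accordingly.

\begin{theoremx}\label{thm:A}
For every $k\in(-1,0)$, the map $\Bk\colon\G\to\Teich_\dM$ is a diffeomorphism. The submanifold $\phi_k(\G)$ is the graph over $\Teich_\dM$ of the exact $1$-form $-d\big(W_k\circ(\Bk)^{-1}\big)$.
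\end{theoremx}

If $M=\Sigma\times[0,1]$, then every pair $(X,Y)\in\Teich_\Sigma\times\Teich_{\overline\Sigma}$ is realized by the second fundamental forms of the two $k$-surfaces of exactly one quasi-Fuchsian manifold. Let $\beta_{k,X}(Y)\in T^*_X\Teich_\Sigma$ and $\beta_{k,Y}(X)\in T^*_Y\Teich_{\overline\Sigma}$ be the differentials $q_k$ of these two surfaces. The next statement was obtained in \cite{Maz19} under the assumption that $\Bk$ is a diffeomorphism.

\begin{corollaryx}\label{cor:B}
For every $k\in(-1,0)$ and every $(X,Y)$, the linear maps $d(\beta_{k,X})_Y$ and $d(\beta_{k,Y})_X$ are adjoint for the real pairing between tangent and cotangent vectors.
\end{corollaryx}

We will deduce Theorem \ref{thm:A} from a result in which the curvature is allowed to vary, and even to vanish on open sets.

\begin{theoremx}\label{thm:C}
Let $c$ be a conformal structure on $\dM$, and let $K\colon\dM\to(-1,0]$ be a smooth function that is not identically zero on any component. Then $M$ has a hyperbolic metric with smooth strictly convex boundary such that $\dM$ has Gaussian curvature $K$ and second fundamental form in the class $c$. This metric is unique up to diffeomorphisms that are isotopic to the identity and fix $\dM$ pointwise, and its class depends continuously on $(c,K)$.
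\end{theoremx}

The Gauss equation forces $K>-1$, and the Gauss--Bonnet formula forces $K$ to be negative somewhere on each component. The only remaining hypothesis is $K\le0$, and it cannot be replaced by $K\le\delta$ for any $\delta>0$.

\begin{theoremx}\label{thm:D}
For every $M$, every conformal structure $c$ on $\dM$ and every $\delta>0$, there is a smooth function $K$ with $|K|<\delta$ such that $(c,K)$ is realized by two non-isometric hyperbolic metrics on $M$ with strictly convex boundary.
\end{theoremx}

The closest antecedents of Theorem \ref{thm:C} are the theorems of Labourie \cite{Lab92a} and Schlenker \cite{Sch06}, which prescribe the first or the third fundamental form of $\dM$. Chen and Schlenker \cite{CS22} combined these data with conformal structures at infinity, and Schlenker \cite{Sch26} prescribed an induced metric with $K\in(-1,0]$ together with the conformal structure at infinity of a single end. Dular and Schlenker proved that a convex co-compact structure is determined by the bending lamination of its convex core, if it is not Fuchsian \cite{DS24}, and by the induced metric on the boundary of the core \cite{DS26}. Theorem \ref{thm:A} does not follow formally from the results on $\I_k$ and $\III_k$, because $c_k$ depends on both. The following table shows its place among the data that determine a point of $\G$.

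\begin{center}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
On the convex core & On $\partial M_k$ & At infinity\\
\hline\hline
Induced metric \cite{DS26} & $\I_k$ \cite{Sch06} & \\
\hline
Bending lamination \cite{DS24} & $\III_k$ \cite{Sch06} & \\
\hline
 & $[\II_k]$ (Theorem \ref{thm:A}) & Conformal structure\\
\hline
\end{tabular}
\medskip
\end{center}

When the boundary is pushed to infinity, our problem turns into that of prescribing the curvature of a metric in a conformal class. Theorems \ref{thm:C} and \ref{thm:D} then correspond to the unique solvability of that problem for $K\le0$, $K\not\equiv0$ (see \cite{Ber71,KW74}), and to the multiple solutions found by Ding and Liu \cite{DL95}. We do not try to determine which sign-changing functions $K$ occur.

Our starting point is that the pair $(c,K)$ encodes the differential of the dual volume with respect to the induced metric. Infinitesimal rigidity thus amounts to the non-degeneracy of a Hessian. This Hessian is indefinite, but for $K\le0$ we split the deformations into a subspace where it is positive and one where it is negative. One ingredient, Lemma \ref{lem:bochner}, is a form of the integration by parts that Dular and Schlenker use to estimate the Hessian of the dual volume of $M_k$ \cite[Lemmas~1.5 and~1.6]{DS26}. We prove it in the language of Hodgson and Kerckhoff \cite{HK98}. For existence we follow Labourie's idea \cite{Lab89} of treating convex surfaces as pseudo-holomorphic curves that degenerate to tubes around geodesics. Here the induced metrics are not given, so we have to bound them in terms of $(c,K)$.

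\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:rigidity} we prove infinitesimal rigidity, and in Section \ref{sec:local} we deduce that $(c,K)$ gives local coordinates. Section \ref{sec:compact} contains the a priori estimates. Theorems \ref{thm:A} and \ref{thm:C} and Corollary \ref{cor:B} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:D} in Section \ref{sec:sharp}. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Unless otherwise stated, maps and tensors are smooth and convergence is in the $C^\infty$ topology. On functions, $\Delta=\divr\grad$. For endomorphisms $P,P'$ of a Euclidean space, $P^*$ denotes the adjoint and
\[
s(P,P')=\tr P\,\tr P'-\tr(PP').
\]
In dimension $2$, $s$ is the polarization of $2\det$.

\subsection{Convex boundaries}
Let $g=\scal{\cdot}{\cdot}$ be a hyperbolic metric on $M$, with Levi-Civita connection $\nabla$ and cross product $\times$. Let $\nu$ be the outer unit normal of $\dM$, and let $\I$, $\overline\nabla$, $da$ and $K$ be the induced metric, its connection, its area form and its curvature. We set $JX=\nu\times X$, $BX=\nabla_X\nu$, $\II=\I(B\cdot,\cdot)$ and $H=\tr B$. The Gauss--Codazzi equations are $\det B=K+1$ and $d^{\overline\nabla}B=0$. The boundary is \emph{strictly convex} if $\II$ is positive definite. In this case we write $\kappa=\sqrt{K+1}$, we let $c$ be the conformal class of $\II$, and we call $(c,K)$ the \emph{data} of $g$.

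If $j$ is the complex structure of $c$, then
\begin{equation}\label{eq:B}
B=-\kappa Jj .
\end{equation}
Indeed, $\kappa^{-1}JB$ has square $-\1$, and $X$, $JBX$ are $\II$-orthogonal and positively oriented. Conversely, suppose that \eqref{eq:B} holds for a positive function $\kappa$ and a complex structure $j$ compatible with the orientation. Then $\det B=\kappa^2$, and $\II(X,X')=\kappa\,da(X',jX)$ is positive definite and $j$-invariant.

\begin{definition}
The \emph{momentum} $\sigma$ of $g$ assigns to a bilinear form $T=\I(\cdot,P\cdot)$ on $\dM$ the $2$-form
\[
\sigma(T)=s(B,P)\,da=\tr(\hat BP)\,da,\qquad\text{where }\hat B=H\1-B=\kappa^2B^{-1}.
\]
\end{definition}

Up to a constant, $\sigma$ is the boundary momentum of \cite{BY93}. Only the symmetric part of $T$ contributes, and $\sigma(T)=\kappa\,(\tr_{\II}T)\,da_{\II}$. Since $(\tr_{\II}T)\,da_{\II}$ is unchanged by a conformal change of $\II$, \emph{the momentum depends only on $(c,K)$}. The variation formulas of \cite[Appendix]{Maz19} for the dual volume $V^*=\Vol-\frac12\int H\,da$ and for $W=\Vol-\frac14\int H\,da$ take the form
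\[
\dot V^*=-\frac14\int_\dM\sigma(\dot\I),\qquad \dot W=\frac14\int_\dM\dot\sigma(\I).
\]

\subsection{Deformation spaces}\label{subsec:spaces}
Let $\Conv$ be the space of hyperbolic metrics on $M$ with strictly convex boundary, modulo the diffeomorphisms that are isotopic to the identity and fix $\dM$ pointwise. Let $\Data$ be the space of pairs $(c,K)$ on $\dM$ with $K>-1$, without any quotient, and let
\[
\Neu\colon\Conv\longrightarrow\Data
\]
send a metric to its data. We denote by $\Data_0\subset\Data$ the set of pairs allowed in Theorem \ref{thm:C}. By the Gauss--Bonnet formula, $\Conv_0=\Neu^{-1}(\Data_0)$ is the set of metrics with $K\le0$.

\begin{theorem}[\cite{Lab92a}, \cite{Sch06}]\label{thm:weyl}
The map $[g]\mapsto\I$ is a homeomorphism from $\Conv$ onto the space of Riemannian metrics on $\dM$ with curvature greater than $-1$.
\end{theorem}

In \cite{Sch06} both spaces are taken up to isotopy. The two formulations are equivalent because $\mathrm{Diff}_0(\dM)$ acts freely and properly on the metrics of $\dM$. We will also use the following classical facts.

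\begin{enumerate}[a)]
\item\label{f:convex} If $[g]\in\Conv$, the universal cover of $(M,g)$ is a closed convex subset of $\Hyp^3$, and $(M,g)$ is a compact core of a unique convex co-compact manifold $M'$ \cite{CEG87}.
\item\label{f:AB} The conformal structure at infinity defines a diffeomorphism $\G\to\Teich_\dM$, so $\dim\G=-3\chi(\dM)$. (No quotient appears in the compressible case, since markings are taken up to isotopy.) The holonomy is a local diffeomorphism from $\G$ to the smooth part of the character variety \cite{Mar74,MT98,Kap01}. In particular, a tangent vector to $\G$ vanishes if it changes the metric of a compact core by a Lie derivative.
\item\label{f:chart} The points $m\in\G$ near a given $m_0$ are represented by a smooth family of complete metrics $g_m$ on a fixed manifold $M'$, whose conformal compactifications also form a smooth family. Suppose that $M\subset M'$ is a compact core with strictly convex boundary for $g_{m_0}$, and let $x_0\colon\dM\to M'$ be the inclusion. For $(m,x)$ close to $(m_0,x_0)$, the region of $(M',g_m)$ bounded by the embedding $x$ defines a point of $\Conv$, continuously in $(m,x)$. Every sequence in $\Conv$ that tends to $[g_{m_0}|_M]$ is eventually obtained from pairs that tend to $(m_0,x_0)$. These are consequences of the Ehresmann--Thurston principle \cite[I.1.7]{CEG87}.
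\end{enumerate}

Finally, each end contains a unique $k$-surface isotopic to its boundary at infinity, and this surface depends smoothly on the end \cite{Lab91,Lab92b}. The Schl\"afli formula of \cite[Lemma~3.1]{Maz19} states that
\begin{equation}\label{eq:schlafli}
dW_k(\dot m)=-\re\scal{q_k}{d\Bk(\dot m)}\qquad\text{for all }\dot m\in T\G .
\end{equation}

\section{Infinitesimal rigidity}\label{sec:rigidity}

In this section we fix a hyperbolic metric $g$ on $M$ with strictly convex boundary. A \emph{deformation} of $g$ is a symmetric tensor $\dot g$ such that $g+t\dot g$ has sectional curvature $-1+O(t^2)$. It is \emph{trivial} if $\dot g=\Lie_Yg$ for a vector field $Y$ that vanishes on $\dM$. Our aim is to show that, when $K\le0$, only trivial deformations satisfy $\dot\sigma=0$.

\subsection{Deformation forms}
We view endomorphisms of $TM$ as $TM$-valued $1$-forms, and we write $\wed{\cdot}{\cdot}$ for the wedge product followed by the scalar product. To an endomorphism $P$ we associate the $2$-form
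\[
[P](X,X')=PX\times X'+X\times PX'=\big((\tr P)\1-P^*\big)(X\times X'),
\]
which satisfies $\wed{[P]}{P'}=s(P,P')\,d\mathrm{vol}$.

Given a deformation $\dot g$, choose an endomorphism $\alpha$ with $\dot g=\scal{(\alpha+\alpha^*)\cdot}{\cdot}$, and let $g_t$ be the metric for which $e_t=\1+t\alpha$ is an isometry $(TM,g_t)\to(TM,g)$. Then $e_t$ carries the Levi-Civita connection of $g_t$ to a connection $\nabla^t_X=\nabla_X+t\,\beta X\times{}\cdot{}+O(t^2)$, for some endomorphism $\beta$. We have $d^{\nabla^t}e_t=0$, and the curvature of $\nabla^t$ on $(X,X')$ is the cross product with $e_tX\times e_tX'$, up to $O(t^2)$. Differentiating gives
\begin{equation}\label{eq:closed}
d^\nabla\alpha=-[\beta],\qquad d^\nabla\beta=[\alpha].
\end{equation}
We call $\omega=(\alpha,\beta)$ a \emph{deformation form} of $\dot g$. The skew part of $\alpha$ is arbitrary, and $\alpha$ determines $\beta$ by the first equation. For any vector fields $Y$ and $Z$, the pair
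\[
D(Y,Z)=\big(\nabla Y+Z\times{}\cdot{},\ -\nabla Z+Y\times{}\cdot{}\big)
\]
solves \eqref{eq:closed}, so it is a deformation form of $\Lie_Yg$.

For $X$ tangent to $\dM$ we decompose
\[
\alpha X=AX+\scal{\va}{X}\nu,\qquad\beta X=JCX+\scal{\vb}{X}\nu,
\]
where $A,C$ are endomorphisms of $T\dM$ and $\va,\vb$ are tangent vector fields. On a positive orthonormal frame of $\dM$,
\begin{equation}\label{eq:brackets}
[\alpha](e_1,e_2)=(\tr A)\,\nu-\va,\qquad[\beta](e_1,e_2)=\tr(JC)\,\nu-\vb .
\end{equation}
If $Y=v+f\nu$ and $Z=w+r\nu$ along $\dM$, with $v,w$ tangent, then the components of $D(Y,Z)$ are
\begin{equation}\label{eq:exact}
A=\overline\nabla v+fB+rJ,\qquad\va=\grad f-Bv+Jw,\qquad\vb=-\grad r+Bw+Jv .
\end{equation}
We say that $\omega$ is \emph{adapted} if $\va=0$. By a suitable choice of the skew part of $\alpha$, every deformation has an adapted form with $A$ self-adjoint.

\begin{lemma}\label{lem:Q}
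The pairing $Q(\omega,\omega')=\int_\dM\wed{\alpha}{\beta'}$ of deformation forms is symmetric, and
\begin{align}
Q(\omega,\omega')&=-\int_M\big(s(\alpha,\alpha')+s(\beta,\beta')\big)\,d\mathrm{vol},\label{eq:Qint}\\
Q(\omega,D(Y,Z))&=\int_\dM\big(\scal{\va}{v}-\scal{\vb}{w}-f\tr A+r\tr(JC)\big)\,da .\label{eq:Qexact}
\end{align}
If $\omega$ is adapted, then $Q(\omega,\omega')=-\int_\dM s(A,C')\,da$.
\end{lemma}
\begin{proof}
By \eqref{eq:closed}, $d\wed{\alpha}{\beta'}=-\wed{[\beta]}{\beta'}-\wed{\alpha}{[\alpha']}$. Stokes' theorem gives \eqref{eq:Qint}, and hence the symmetry. On the closed surface $\dM$ we have
\[
-\int_\dM\wed{\alpha}{\nabla Z}=-\int_\dM\scal{d^\nabla\alpha}{Z}=\int_\dM\scal{[\beta]}{Z},
\]
while $\wed{\alpha}{(Y\times{}\cdot{})}=-\scal{[\alpha]}{Y}$ pointwise. Thus \eqref{eq:Qexact} follows from \eqref{eq:brackets}. Finally, if $\va=0$ then
\[
\wed{\alpha}{\beta'}(e_1,e_2)=-da(Ae_1,C'e_2)-da(C'e_1,Ae_2)=-s(A,C').\qedhere
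\]
\end{proof}

Let $\mathcal S$ be the space of self-adjoint traceless endomorphisms $\tau$ of $T\dM$ with $d^{\overline\nabla}\tau=0$, or equivalently with $\divr\tau=0$. The next lemma is a version of the integration by parts in \cite{DS26}.

\begin{lemma}\label{lem:bochner}
Let $\omega$ be an adapted form of $\dot g$ with $A\in\mathcal S$. Then $Q(\omega,\omega)\ge0$, and equality implies that $\dot g$ is trivial.
\end{lemma}
\begin{proof}
The tangential part of the first equation in \eqref{eq:closed} gives $\vb=d^{\overline\nabla}A(e_1,e_2)=0$. By Lemma \ref{lem:gauge}, there are $Y$ and $Z$ with $v=0$ such that both components of $\omega'=\omega+D(Y,Z)$ are self-adjoint and traceless. In particular $A+fB+rJ$ is self-adjoint, so $r=0$. Now \eqref{eq:exact} and \eqref{eq:Qexact} give
\[
Q(\omega,D(Y,Z))=0,\qquad Q(D(Y,Z),D(Y,Z))=-\int_\dM\big(\II(w,w)+Hf^2\big)\,da .
\]
Applying \eqref{eq:Qint} to $\omega'$, we obtain
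\[
Q(\omega,\omega)=\int_M\big(|\alpha'|^2+|\beta'|^2\big)\,d\mathrm{vol}+\int_\dM\big(\II(w,w)+Hf^2\big)\,da .
\]
If this vanishes, then $\alpha'=0$ and $f=0$. Hence $\dot g=-\Lie_Yg$ with $Y=0$ on $\dM$.
\end{proof}

\subsection{The Hessian of the dual volume}
For two deformations we define
\[
\Hess(\dot g,\dot g')=-\frac12\int_\dM\dot\sigma(\dot\I'),
\]
where $\dot\sigma$ is the variation of the momentum along $\dot g$, and $\dot\I'$ is the variation of the induced metric along $\dot g'$. Formally, this is twice the Hessian of $V^*$ as a function of $\I$.

\begin{lemma}\label{lem:hess}
If $\omega$ and $\omega'$ are adapted forms of $\dot g$ and $\dot g'$, then
\[
\Hess(\dot g,\dot g')=Q(\omega,\omega')+\int_\dM\tr(\hat BA^*A')\,da .
\]
In particular $\Hess$ is symmetric.
\end{lemma}
\begin{proof}
Since $\va=0$, the isometry $e_t$ restricts to $\theta_t=\1+tA$ on $T\dM$, and it sends the unit normal of $g_t$ to $\nu$. The shape operator of $g_t$ therefore satisfies $\theta_tB_t=\nabla^t\nu=B+tC+O(t^2)$. As $\scal{\theta_t\cdot}{A'\cdot}=\I_t(\cdot,\theta_t^{-1}A'\cdot)$, we have
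\[
\sigma_t\big(\scal{\theta_t\cdot}{A'\cdot}\big)=s(B_t,\theta_t^{-1}A')\det\theta_t\,da=s(\theta_tB_t,A')\,da .
\]
The derivative at $t=0$ reads $\frac12\dot\sigma(\dot\I')+\tr(\hat BA^*A')\,da=s(C,A')\,da$. By Lemma \ref{lem:Q}, the integral of the right-hand side is $-Q(\omega',\omega)=-Q(\omega,\omega')$.
\end{proof}

For a function $f$ on $\dM$, we set $\dot g_f=\Lie_Yg$, where $Y$ is any extension of $f\nu$. The corresponding variation of the induced metric is $2f\II$.

\begin{lemma}\label{lem:signs}
Assume that $K\le0$.
\begin{enumerate}[i)]
\item $\Hess(\dot g_f,\dot g_f)\le0$, with equality only if $f=0$.
\item Let $\dot g$ be a deformation with $\dot\I=2\I(\tau\cdot,\cdot)+\Lie_v\I$, where $\tau\in\mathcal S$ and $v$ is a vector field on $\dM$. Then $\Hess(\dot g,\dot g)\ge0$, with equality only if $\tau=0$, $v=0$ and $\dot g$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
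i) Choose $Z=J\grad f$ along $\dM$. By \eqref{eq:exact}, the form $D(Y,Z)$ is adapted, with $A=fB$ and $\vb=BJ\grad f$. Since $\tr(\hat BB^2)=(K+1)H$, Lemma \ref{lem:hess} and \eqref{eq:Qexact} give
\[
\Hess(\dot g_f,\dot g_f)=\int_\dM\big(KHf^2-\II(J\grad f,J\grad f)\big)\,da\le0 .
\]
In the case of equality $f$ is locally constant. It is then zero, because $K$ is negative somewhere on each component.

ii) Let $\omega_v=D(Y,Z)$, where $Y=v$ and $Z=-JBv$ along $\dM$. This form is adapted, with $A=\overline\nabla v$ and $\vb=(J-BJB)v=-KJv$. The deformation $\dot g-\Lie_Yg$ has an adapted form $\omega_\tau$ with $A=\tau$, and its component $\vb$ vanishes as in Lemma \ref{lem:bochner}. By \eqref{eq:Qexact},
\[
Q(\omega_\tau,\omega_v)=0,\qquad Q(\omega_v,\omega_v)=-\int_\dM K\,\II(v,v)\,da .
\]
We apply Lemma \ref{lem:hess} to $\omega_\tau+\omega_v$. With $A=\tau+\overline\nabla v$, we get
\[
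\Hess(\dot g,\dot g)=Q(\omega_\tau,\omega_\tau)+\int_\dM(-K)\,\II(v,v)\,da+\int_\dM\tr(\hat BA^*A)\,da .
\]
All three terms are non-negative, the first by Lemma \ref{lem:bochner}. If they vanish, then $\tau+\overline\nabla v=0$. The two summands are $L^2$-orthogonal because $\divr\tau=0$, so $\tau=0$ and $v$ is parallel. No component of $\dM$ is a torus, so $v=0$. Lemma \ref{lem:bochner} now shows that $\dot g$ is trivial.
\end{proof}

\begin{lemma}\label{lem:split}
If $K\le0$, every symmetric $2$-tensor on $\dM$ can be written uniquely as $2\I(\tau\cdot,\cdot)+\Lie_v\I+2f\II$ with $\tau\in\mathcal S$.
\end{lemma}
\begin{proof}
If this sum vanishes, both parts of Lemma \ref{lem:signs} apply to $\dot g_f$. Hence $f$, $\tau$ and $v$ vanish, which proves uniqueness.

For a Riemannian metric $h$ on $\dM$, let $\Lambda_h$ send a vector field $v$ to the class of $\Lie_v\I$ in the rank $2$ bundle $S^2T^*\dM/\R h$. This operator is elliptic, since the symmetric product of two non-zero covectors is non-zero and is never definite. Its index is therefore independent of $h$. For $h=\I$, the kernel consists of conformal vector fields, so it is zero, and the cokernel is isomorphic to $\mathcal S$. Thus $\Lambda_{\II}$ has index $-\dim\mathcal S$, and the map
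\[
(\tau,v)\longmapsto 2\I(\tau\cdot,\cdot)+\Lie_v\I\mod\R\II
\]
has index $0$. We have seen that it is injective, so it is surjective.
\end{proof}

\begin{theorem}\label{thm:rigidity}
If $K\le0$, every deformation that preserves $(c,K)$ to first order is trivial.
\end{theorem}
\begin{proof}
Such a deformation has $\dot\sigma=0$, so it lies in the kernel of the symmetric form $\Hess$. Decompose $\dot\I$ as in Lemma \ref{lem:split}. By Lemma \ref{lem:signs},
\[
0\le\Hess(\dot g-\dot g_f,\dot g-\dot g_f)=\Hess(\dot g_f,\dot g_f)\le0 .
\]
Therefore $f=0$, and the equality case of Lemma \ref{lem:signs} ii) applies to $\dot g$.
\end{proof}

\section{Local parametrization}\label{sec:local}

A direct application of the inverse function theorem to $\Neu$ would lose derivatives. We avoid this by treating the normal vector as an independent unknown.

We use the metrics $g_m$ on $M'$ from Section \ref{subsec:spaces}, and we identify their unit tangent bundles by rescaling. For a map $F=(x,\nu)\colon\dM\to T^1M'$, let $L=\nu^\perp\subset x^*TM'$, with the complex structure $J=\nu\times{}\cdot{}$ and the induced connection. We define $L$-valued $1$-forms $\theta,\theta^*,\theta_\pm$ and a real $1$-form $\eta$ by
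\[
dx=\theta+\eta\,\nu,\qquad\theta^*=\nabla\nu,\qquad\theta_\pm=\theta\pm\theta^* .
\]
(Here the star is part of the symbol and does not denote an adjoint.) Differentiating $\eta=\scal{dx}{\nu}$ gives
\begin{equation}\label{eq:deta}
2\,d\eta=-2\wed{\theta}{\theta^*}=\wed{\theta_+}{\theta_-}.
\end{equation}
For an $L$-valued $1$-form $\gamma$, let $\det\gamma$ be the $2$-form $\scal{J\gamma\,\cdot}{\gamma\,\cdot}$. Given a complex structure $j$ on $\dM$, let $\gamma'=\frac12(\gamma-J\gamma j)$ and $\gamma''=\frac12(\gamma+J\gamma j)$ be the complex linear and antilinear parts of $\gamma$. For two real functions $p_1,p_2$ on $\dM$, we consider the system
\begin{equation}\label{eq:system}
\theta_-'=p_1\theta_+',\qquad\theta_+''=p_2\theta_-'',\qquad\eta=0,
\end{equation}
in the unknowns $(m,F)$. When
\begin{equation}\label{eq:p}
p_1=p_2=\frac{1-\kappa}{1+\kappa},
\end{equation}
the first two equations say that $\theta^*=\kappa(\theta'-\theta'')=-\kappa J\theta j$. By \eqref{eq:B}, the solutions with $\det\theta>0$ are then exactly the strictly convex immersions $x$, with unit normal $\nu$, whose data are $j$ and $\kappa^2-1$. The case $p_1\neq p_2$ will be needed in Section \ref{sec:sharp}.

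We call a solution \emph{rigid} if no non-zero variation $(\dot m,\dot F)$ preserves \eqref{eq:system} to first order, with $(j,p_1,p_2)$ fixed.

\begin{lemma}\label{lem:ift}
Let $(m_0,F_0)$ be a rigid solution of \eqref{eq:system} with $\det\theta_+>0$ and $p_1p_2<1$. For all parameters close to $(j,p_1,p_2)$, the system has a unique solution close to $(m_0,F_0)$, and this solution depends continuously on the parameters.
\end{lemma}
\begin{proof}
We add an unknown function $\lambda$ and consider
\begin{equation}\label{eq:system2}
\theta_-'=(p_1-\lambda J)\theta_+',\qquad\theta_+''=p_2\theta_-'',\qquad\eta=*d\lambda,
\end{equation}
where $*$ is the Hodge star of $j$. We have $\wed{\theta_+}{\theta_-}=\wed{\theta_+'}{\theta_-'}+\wed{\theta_+''}{\theta_-''}$. So \eqref{eq:deta} and \eqref{eq:system2} imply that $d{*}d\lambda=\lambda\det\theta_+'$. Near the given solution $\det\theta_+'\ge\det\theta_+>0$, and therefore $\lambda=0$. The two systems thus have the same nearby solutions. The same computation, done to first order, shows that $\dot\lambda=0$ for every solution of the linearization of \eqref{eq:system2}.

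Write $\dot x=v+f\nu$ with $v\in L$, let $v^*\in L$ be the covariant variation of $\nu$, and set $v_\pm=v\pm v^*$. For fixed $m$ and up to terms of order zero, the linearization of \eqref{eq:system2} is
\[
\big(\nabla(v_--p_1v_+)\big)',\qquad\big(\nabla(v_+-p_2v_-)\big)'',\qquad df-*d\dot\lambda .
\]
Since $p_1p_2\ne1$, we may take $v_--p_1v_+$ and $v_+-p_2v_-$ as independent unknowns, and we obtain a direct sum of three elliptic operators. The bundle $L$ has degree $\chi=\chi(\dM)$, because $\det\theta_+>0$. By the Riemann--Roch theorem, the three real indices are $-\chi$, $3\chi$ and $\chi$. As $\dim\G=-3\chi$, the linearization in $(m,F,\lambda)$ has index $0$. Its kernel consists of smooth variations, so it is zero by rigidity.

We now apply the implicit function theorem, with $(F,\lambda)$ of class $C^{2,1/2}$ and parameters of class $C^{1,1/2}$. By the Schauder estimates, the solutions are smooth when the parameters are smooth, and they depend continuously on them in the $C^\infty$ topology.
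\end{proof}

\begin{proposition}\label{prop:local}
The map $\Neu\colon\Conv\to\Data$ is a local homeomorphism at every point of $\Conv_0$.
\end{proposition}
\begin{proof}
Embed $(M,g)$ in its convex co-compact extension $(M',g_{m_0})$. The inclusion of $\dM$ and its outer normal solve \eqref{eq:system} with the parameters \eqref{eq:p}. Here $p_1p_2<1$ and $\theta_+=\1+B$. We claim that this solution is rigid.

Let $(m_t,x_t,\nu_t)$ solve the system up to $O(t^2)$, and extend $x_t$ to embeddings $\iota_t\colon M\to M'$, with $\iota_0$ the inclusion. Up to $O(t^2)$, the vector $\nu_t$ is the unit normal of $x_t$ and \eqref{eq:B} holds. Hence the derivative $\dot g$ of $\iota_t^*g_{m_t}$ preserves $(c,K)$. By Theorem \ref{thm:rigidity}, $\dot g=\Lie_Yg$ with $Y=0$ on $\dM$. Fact \ref{f:AB} gives $\dot m=0$, so $\dot\iota-Y$ is a Killing field of $(M,g)$. It vanishes because the holonomy is non-elementary. Thus $\dot x=0$, and then $\dot\nu=0$, which proves the claim.

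Lemma \ref{lem:ift} and fact \ref{f:chart} now provide a continuous local right inverse of $\Neu$ through $[g]$. It is also a left inverse near $[g]$, by the last assertion of fact \ref{f:chart} and the uniqueness in Lemma \ref{lem:ift}.
\end{proof}

\section{Compactness}\label{sec:compact}

\subsection{The Gauss--Codazzi equations in conformal coordinates}
Let $[g]\in\Conv$ have data $(c,K)$, and set $\psi=\frac12\log\kappa$. In a local holomorphic coordinate $z$ of $c$ we write
\[
\kappa\,\I=e^{2u}|dz+\mu\,d\bar z|^2,\qquad|\mu|<1 .
\]
Then $e^{2u}|dz|^2$ is a globally defined metric in the class $c$, and $\mu$ is a Beltrami differential.

\begin{lemma}\label{lem:GC}
The functions $u$ and $\mu$ satisfy
\begin{align}
(e^{2u}\mu)_z&=-e^{2u}(1+|\mu|^2)\,\psi_{\bar z},\label{eq:codazzi}\\
\Delta u+4\re(\mu\psi_z)_z&=(\kappa^{-1}-\kappa)\,e^{2u}(1-|\mu|^2).\label{eq:gauss}
\end{align}
\end{lemma}
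\begin{proof}
We use the $\I$-orthonormal frame whose dual complex coframe is the form $\theta$ below. By \eqref{eq:B},
\begin{equation}\label{eq:coframes}
\theta=e^{u-\psi}(dz+\mu\,d\bar z),\qquad\theta^*=\theta\circ B=e^{u+\psi}(dz-\mu\,d\bar z).
\end{equation}
In this frame the Levi-Civita connection is $d+i\varpi$, with $i\varpi=\zeta\,dz-\bar\zeta\,d\bar z$ for some function $\zeta$. The forms $\theta$ and $\theta^*$ are both closed for this connection, which means that
\begin{align*}
\mu_z+\mu\big((u-\psi)_z+\zeta\big)-(u-\psi)_{\bar z}+\bar\zeta&=0,\\
-\mu_z-\mu\big((u+\psi)_z+\zeta\big)-(u+\psi)_{\bar z}+\bar\zeta&=0 .
\end{align*}
Their sum gives
\begin{equation}\label{eq:zeta}
\bar\zeta=u_{\bar z}+\mu\psi_z ,
\end{equation}
and their difference then gives \eqref{eq:codazzi}. The density of $d\varpi$ with respect to the Euclidean area form is $4\re(\bar\zeta)_z$. Hence \eqref{eq:gauss} is the identity $d\varpi=-K\,da$.
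\end{proof}

\begin{lemma}\label{lem:interior}
Let $(u_n,\mu_n,\psi_n)$ solve \eqref{eq:codazzi} and \eqref{eq:gauss} on a disc centered at $0$. Suppose that $(\psi_n)$ is bounded in $C^\infty$, that $|\mu_n|<1$, and that $u_n\le R$ and $u_n(0)\ge-R$ for some constant $R$. Then $(u_n,\mu_n)$ is bounded in $C^\infty$ on compact subsets.
\end{lemma}
\begin{proof}
Fix $p>2$. By \eqref{eq:gauss}, $\Delta u_n$ is the sum of a bounded function and the divergence of a bounded vector field. So $u_n$ is the sum of a function bounded in $W^{1,p}_0$, hence in $C^0$, and of a harmonic function. The latter is bounded above, and bounded at $0$, so it is locally bounded by Harnack's inequality. Thus $u_n$ is bounded in $W^{1,p}_{\mathrm{loc}}$. By \eqref{eq:codazzi} and the $L^p$ estimates for $\partial_z$, so are $e^{2u_n}\mu_n$ and $\mu_n$. Finally, a bound on $(u_n,\mu_n)$ in $W^{l,p}_{\mathrm{loc}}$ with $l\ge1$ gives a bound in $W^{l+1,p}_{\mathrm{loc}}$, by \eqref{eq:gauss} for $u_n$ and then by \eqref{eq:codazzi} for $\mu_n$.
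\end{proof}

The next lemma is analogous to the non-vanishing of the Jacobian of a harmonic homeomorphism, compare \cite{SY78}.

\begin{lemma}\label{lem:heinz}
Let $(u,\mu,\psi)$ be a smooth solution of \eqref{eq:codazzi} and \eqref{eq:gauss} with $|\mu|\le1$. Then the set $\{|\mu|=1\}$ is open.
\end{lemma}
\begin{proof}
Near a point of this set, write $\mu=e^{-\ell+i\vartheta}$ with $\ell\ge0$. Equation \eqref{eq:codazzi} becomes $(2u-\ell+i\vartheta)_z=-(\mu^{-1}+\bar\mu)\psi_{\bar z}$. Applying $4\re\partial_{\bar z}$, we find
\[
\Delta\ell=2\Delta u+4\re\big((\bar\mu^{-1}+\mu)\psi_z\big)_z .
\]
We substitute \eqref{eq:gauss} and use $\bar\mu^{-1}-\mu=2e^{i\vartheta}\sinh\ell$:
\[
\Delta\ell=2(\kappa^{-1}-\kappa)e^{2u}(1-e^{-2\ell})+8\re\big(e^{i\vartheta}\psi_z\sinh\ell\big)_z .
\]
Locally, $|\Delta\ell|$ is therefore at most a constant times $\ell+|d\ell|$. Since $\ell\ge0$ vanishes at a point, it vanishes nearby by the strong maximum principle.
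\end{proof}

\subsection{Properness}

\begin{proposition}\label{prop:proper}
The map $\Neu\colon\Conv_0\to\Data_0$ is proper.
\end{proposition}
\begin{proof}
Let $[g_n]\in\Conv_0$ have data $(c_n,K_n)$ converging to $(c,K)\in\Data_0$. By Theorem \ref{thm:weyl}, it is enough to show that a subsequence of the induced metrics $\I_n$ converges to a Riemannian metric, since the limit then has curvature $K>-1$. We work on one component $\Sigma$ of $\dM$ and pass to subsequences freely. The letter $R$ denotes constants independent of $n$.

The hyperbolic metrics $h_n$ in the classes $c_n$ converge, and we use holomorphic coordinates for $c_n$ that converge to coordinates for $c$. Define $U_n\colon\Sigma\to\R$ by $e^{2u_n}|dz|^2=e^{2U_n}h_n$, and let $\overline U_n$ be its average for $h_n$.

\emph{Step 1: $U_n\le\overline U_n+R$.} With respect to $h_n$, equation \eqref{eq:gauss} reads
\[
\Delta U_n=\rho_n-1-\divr X_n,\qquad\rho_n=(\kappa_n^{-1}-\kappa_n)\,e^{2U_n}(1-|\mu_n|^2).
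\]
Here $X_n$ is dual to the globally defined $1$-form $2\re(\mu_n(\psi_n)_z\,d\bar z)$, so $|X_n|\le|d\psi_n|\le R$. Since $\rho_n\,da_{h_n}=-K_n\,da_{\I_n}$, we have
\begin{equation}\label{eq:GB}
\rho_n\ge0,\qquad\int_\Sigma\rho_n\,da_{h_n}=2\pi|\chi(\Sigma)| .
\end{equation}
Let $\Gamma_n$ be the Green function of $-\Delta$ for $h_n$, with average zero. It satisfies $\Gamma_n\ge-R$, and the functions $\Gamma_n(y,\cdot)$ are uniformly bounded in $W^{1,1}$. The claim follows from \eqref{eq:GB} and the formula
\begin{equation}\label{eq:green}
U_n(y)-\overline U_n=-\int_\Sigma\big(\Gamma_n(y,\cdot)\,\rho_n+d\Gamma_n(y,\cdot)(X_n)\big)\,da_{h_n}.
\end{equation}

\emph{Step 2: $\overline U_n\le R$.} Suppose instead that $\overline U_n\to\infty$. Choose a small closed disc, inside a coordinate chart, on which $K<0$. The functions $U_n-\overline U_n$ have average zero and are bounded above, so they are bounded in $L^1$. The disc therefore contains points $y_n$ with $U_n(y_n)\ge\overline U_n-R$. We center the coordinate at $y_n$ and dilate it so that $u_n(0)=0$. The new coordinates are defined on embedded discs of $\Sigma$ whose radii tend to infinity. On these discs $u_n\le R$ by Step 1, and $\psi_n$ converges on compact sets to a constant $\psi<0$.

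By Lemma \ref{lem:interior}, $(u_n,\mu_n)$ converges to a pair $(u,\mu)$ defined on $\C$, with
\[
\Delta u=(\kappa^{-1}-\kappa)e^{2u}(1-|\mu|^2),\qquad(e^{2u}\mu)_z=0,\qquad|\mu|\le1,
\]
where $\kappa=e^{2\psi}<1$. The function $u$ is subharmonic and bounded above, so $u=0$. Hence $|\mu|=1$ and $\mu$ is antiholomorphic. It is therefore constant, and after a rotation of the coordinates $\mu=1$. Writing $z=z_1+iz_2$, we deduce from \eqref{eq:coframes} and \eqref{eq:zeta} that
\[
\theta_n\to2e^{-\psi}dz_1,\qquad\theta_n^*\to2ie^{\psi}dz_2,\qquad\varpi_n\to0 .
\]

Now lift the discs to the boundary of the universal cover of $(M,g_n)$, which is a convex subset of $\Hyp^3$. We normalize by isometries so that the adapted orthonormal frames at $z=0$ agree. The Maurer--Cartan forms of these frames have entries $\theta_n$, $\theta_n^*$, $\varpi_n$, so the frames converge on compact subsets of $\C$. In the limit, the base point moves along a geodesic as $z_1$ varies, and the normal vector turns around this geodesic as $z_2$ varies.

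Consider the hyperbolic Gauss maps, which send a point to the endpoint of its outer normal ray. In a suitable coordinate of $\partial_\infty\Hyp^3$ they converge to
\[
z\longmapsto\exp\big(2e^{-\psi}z_1+2ie^{\psi}z_2\big).
\]
This map is a local diffeomorphism and is periodic in $z_2$, so the Gauss maps are not injective for large $n$. But distinct outer normal rays of a convex subset of $\Hyp^3$ have distinct endpoints. This contradiction proves the claim.

\emph{Step 3: convergence.} By Step 1 and \eqref{eq:GB}, $2\pi|\chi(\Sigma)|\le Re^{2\overline U_n}$, so $\overline U_n$ is also bounded below. Steps 1 and 2 give $\rho_n\le R$, and then \eqref{eq:green} gives $|U_n|\le R$. By Lemma \ref{lem:interior}, $(U_n,\mu_n)$ converges on $\Sigma$ to a pair $(U,\mu)$ with $|\mu|\le1$. Passing to the limit in \eqref{eq:GB}, we see that $|\mu|$ is not identically $1$. As $\Sigma$ is connected, Lemma \ref{lem:heinz} gives $|\mu|<1$ everywhere. The limit of $\I_n$ is therefore a Riemannian metric.
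\end{proof}

\section{Simultaneous uniformization and reciprocity}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We have to show that $\Neu\colon\Conv_0\to\Data_0$ is a homeomorphism. By Propositions \ref{prop:local} and \ref{prop:proper}, it is a proper local homeomorphism between metrizable spaces. If conformal structures are written as Beltrami differentials, $\Data_0$ is a convex subset of a Fr\'echet space. So $\Neu$ is a covering of a simply connected, locally path-connected space, and it remains to check that $\Conv_0$ is non-empty and connected.

By Theorem \ref{thm:weyl}, $\Conv_0$ is homeomorphic to the space of metrics on $\dM$ with curvature in $(-1,0]$, which is non-empty. If $h$ is hyperbolic and $e^{2U}h$ has non-positive curvature, then so does $e^{2tU}h$ for $t\in[0,1]$, since its curvature is $-e^{-2tU}(1+t\Delta_hU)$. The space of hyperbolic metrics is path-connected, so any two metrics of non-positive curvature are joined by a path of such metrics. After multiplication by a large constant, this path has curvature in $(-1,0]$. Multiplication by constants greater than $1$ preserves this condition at the two endpoints, so $\Conv_0$ is connected.
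\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $c$ be a conformal structure on $\dM$. Theorem \ref{thm:C} gives a metric on $M$ with data $(c,k)$. By the uniqueness of $k$-surfaces, it is the region $M_k$ of its convex co-compact extension. Hence $\Bk$ is surjective.

Suppose that two structures have the same image $[c]$. We can identify their regions $M_k$ with $M$, compatibly with the markings, so that both have data $(c,k)$. By Theorem \ref{thm:C} they are related by an isometry isotopic to the identity, which extends to the ends along the normal rays. Hence $\Bk$ is injective.

Suppose now that $d\Bk(\dot m)=0$. The regions $M_k$ along a path tangent to $\dot m$ define a deformation $\dot g$ with $\dot K=0$, under which $c$ varies by the Lie derivative along a vector field $v$ of $\dM$. If $Y$ extends $v$, then $\dot g-\Lie_Yg$ preserves $(c,K)$. By Theorem \ref{thm:rigidity}, $\dot g$ is a Lie derivative, so $\dot m=0$. Since $\dim\G=\dim\Teich_\dM$, the map $\Bk$ is a diffeomorphism.

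Finally, \eqref{eq:schlafli} says that the covector $q_k$ equals $-d(W_k\circ(\Bk)^{-1})$ at $c_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Set $\mathcal W=W_k\circ(\Bk)^{-1}$. By Theorem \ref{thm:A}, $\beta_{k,X}(Y)=-\partial_X\mathcal W(X,Y)$ and $\beta_{k,Y}(X)=-\partial_Y\mathcal W(X,Y)$. The statement is the symmetry of the mixed second derivatives of $\mathcal W$.
\end{proof}

\section{The curvature bound is optimal}\label{sec:sharp}

We will obtain Theorem \ref{thm:D} by perturbing the system \eqref{eq:system} from $p_2=0$, where it reduces to the prescribed curvature equation at infinity. We say that a metric $h$ on a closed surface, with curvature $K_h$, is \emph{non-degenerate} if $\Delta_h+2K_h$ has trivial kernel.

We lift maps $F=(x,\nu)$ to the hyperboloid model $\Hyp^3\subset\R^{3,1}$. The vectors $\xi_\pm=x\pm\nu$ are isotropic, and $d\xi_\pm=\theta_\pm\pm\eta\,\xi_\pm$. The Gauss map of $F$ is $G=[\xi_+]$, and it pulls back the conformal structure at infinity to the class of $\scal{d\xi_+}{d\xi_+}=|\theta_+|^2$. The geodesic flow at time $t$ multiplies $\xi_\pm$ and $\theta_\pm$ by $e^{\pm t}$, and it preserves $\eta$.

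Fix a conformal structure $c$ on $\dM$, with complex structure $j$. Let $m_0\in\G$ be the structure whose boundary at infinity is $(\dM,c)$.

\begin{lemma}\label{lem:epstein}
Let $h$ be a metric in the class $c$. The system \eqref{eq:system} with parameters $(j,-K_h,0)$ has a solution $(m_0,F_h)$ whose Gauss map is the identity, with $|\theta_+|^2=h$ and $\det\theta_+>0$. If $h$ is non-degenerate, this solution is rigid.
\end{lemma}
\begin{proof}
We follow Epstein's construction \cite{Eps84}. Over the domain of discontinuity, there is a unique section $\xi_+$ of the future light cone with $\scal{d\xi_+}{d\xi_+}=h$. There is then a unique isotropic $\xi_-$ with $\scal{\xi_-}{\xi_+}=-2$ and $\scal{\xi_-}{d\xi_+}=0$, and the last condition is equivalent to $\eta=0$. This defines $F_h$. Its Gauss map is holomorphic, so $\theta_+''=0$ and $\det\theta_+>0$.

Write $\theta_-=\theta_+T$. By \eqref{eq:deta}, $T$ is self-adjoint for $h$, so $\theta_-'=\frac12(\tr T)\theta_+'$. Since $\theta_+=d\xi_+$ is closed, it identifies the connection of $L$ with the Levi-Civita connection of $h$. The Gauss equation for $L\subset\R^{3,1}$ then gives
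\[
K_h\det\theta_+=\det\theta^*-\det\theta=-\tfrac12(\tr T)\det\theta_+ .
\]
Hence $\theta_-'=-K_h\theta_+'$, as required.

Let $(\dot m,\dot F)$ preserve the system to first order. The equation $\theta_+''=0$ says that $G$ remains holomorphic to first order. So $\dot m=0$ by fact \ref{f:AB}, and $\dot G$ is a holomorphic vector field, hence zero. Therefore $\dot\xi_+=f\xi_+$ for some function $f$. The condition $\dot\eta=0$ determines $\dot\xi_-$, so $\dot F$ is the derivative of $F_{e^{2tf}h}$. The first equation now says that the curvature of $e^{2tf}h$ is stationary, that is, $\Delta_hf+2K_hf=0$. If $h$ is non-degenerate, then $f=0$ and $\dot F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Lemma \ref{lem:fold}, applied to each component, the class $c$ contains two non-degenerate metrics $h_1<h_2$ with the same curvature function $-p$. Let $h$ be either of them. By Lemmas \ref{lem:epstein} and \ref{lem:ift}, for small $\varepsilon>0$ the system with parameters $(j,p,\varepsilon^2p)$ has a solution $(m_\varepsilon,F_\varepsilon)$, which tends to $(m_0,F_h)$ as $\varepsilon\to0$. In what follows, $\xi_\pm$ and $\theta_\pm$ refer to $F_\varepsilon$.

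Apply to $F_\varepsilon$ the geodesic flow at time $-\log r$. In the ball model, the resulting base point is
\[
\frac{\vec\xi_++r^2\vec\xi_-}{\xi_+^0+2r+r^2\xi_-^0},\qquad\text{where }\xi_\pm=(\xi_\pm^0,\vec\xi_\pm).
\]
This expression is smooth up to $r=0$. There it equals the Gauss map, which is a diffeomorphism close to the identity, and its $r$-derivative is transverse to the sphere. It therefore parametrizes a collar of the boundary at infinity for $r\le r_0$, with $r_0$ independent of small $\varepsilon$. In particular, the surface at $r=\sqrt\varepsilon$ is embedded and bounds a compact core, which we identify with $M$.

At $r=\sqrt\varepsilon$, the forms $\theta_\pm$ have been multiplied by $\varepsilon^{\mp1/2}$. The new map thus solves \eqref{eq:system} with parameters $(j,\varepsilon p,\varepsilon p)$. Its form $\theta$ is $(\theta_++\varepsilon\theta_-)/(2\sqrt\varepsilon)$, which has positive determinant for small $\varepsilon$. By \eqref{eq:p}, we have obtained a point of $\Conv$ with data
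\[
(c,K),\qquad K=\Big(\frac{1-\varepsilon p}{1+\varepsilon p}\Big)^2-1=-\frac{4\varepsilon p}{(1+\varepsilon p)^2}.
\]
These data are the same for $h_1$ and $h_2$, and $|K|<\delta$ for small $\varepsilon$. On the other hand, $4\varepsilon\I$ tends to $h$. For small $\varepsilon$ the two boundaries therefore have different areas, and the two metrics are not isometric.
\end{proof}

\appendix
\section{}

The first lemma is Schlenker's normalization of deformations \cite{Sch01} (see also \cite[Lemma~1.4]{DS26}), stated for deformation forms.

\begin{lemma}\label{lem:gauge}
For every deformation form $\omega=(\alpha,\beta)$ there are vector fields $Y$ and $Z$ on $M$, with $Y$ normal along $\dM$, such that both components of $\omega+D(Y,Z)$ are self-adjoint and traceless.
\end{lemma}
\begin{proof}
By \eqref{eq:closed}, every deformation form satisfies
\[
d\wed{\alpha}{\1}=-2\tr\beta\,d\mathrm{vol},\qquad d\wed{\beta}{\1}=2\tr\alpha\,d\mathrm{vol}.
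\]
Since $\wed{P}{\1}=0$ exactly when $P$ is self-adjoint, it is enough to make both components self-adjoint. Define the vector $\sk P$ by $\scal{\sk P}{X\times X'}=\wed{P}{\1}(X,X')$. We have to solve
\[
\curl Y+2Z=-\sk\alpha,\qquad2Y-\curl Z=-\sk\beta .
\]
The first equation defines $Z$. If we identify vector fields with $1$-forms, the second becomes $d^*dY+4Y=E$, where $E=-\curl\sk\alpha-2\sk\beta$.

The Hodge Laplacian with relative boundary conditions is elliptic, self-adjoint and non-negative \cite[Section~5.9]{Tay11}. After subtracting a form with the required boundary values, we can therefore find a smooth $Y$ such that
\[
(d^*d+dd^*+4)Y=E+\tfrac14dd^*E\ \text{ on }M,\qquad Y|_{T\dM}=0,\qquad d^*Y=\tfrac14d^*E\ \text{ on }\dM .
\]
Applying $d^*$, we see that the function $d^*Y-\frac14d^*E$ is annihilated by $d^*d+4$. It vanishes on $\dM$, hence everywhere. Therefore $d^*dY+4Y=E$.
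\end{proof}

Conformal metrics with the same sign-changing curvature were found in \cite{DL95}. We need them to be non-degenerate, so we give a direct construction.

\begin{lemma}\label{lem:fold}
Every conformal class on a closed connected surface $\Sigma$ with $\chi(\Sigma)<0$ contains two non-degenerate metrics $h_1<h_2$ with the same curvature function.
\end{lemma}
\begin{proof}
Choose a function $y$ with $\int dy\wedge*dy=-4\pi\chi(\Sigma)$. The $2$-form $-\frac12(d{*}dy+dy\wedge*dy)$ has integral $2\pi\chi(\Sigma)$, so it is the curvature form of a metric $h$ in the given class. For this metric, $\varphi=e^y$ satisfies $\Delta\varphi+2K_h\varphi=0$. Being positive, $\varphi$ spans the kernel of $\Delta+2K_h$.

Let $\mathcal K(U)=e^{-2U}(K_h-\Delta U)$ be the curvature of $e^{2U}h$. Its differential at $U$ is injective exactly when $e^{2U}h$ is non-degenerate. The map $(f,b)\mapsto d\mathcal K_0(f)-b\varphi$ is an isomorphism from $(C^{2,1/2}\cap\varphi^\perp)\times\R$ to $C^{0,1/2}$. By the implicit function theorem and elliptic regularity, for small $t$ there are smooth functions $U_t\in t\varphi+\varphi^\perp$ and numbers $b(t)$ with
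\[
\mathcal K(U_t)=K_h+b(t)\varphi,\qquad U_0=0,\qquad\dot U_0=\varphi,\qquad b(0)=\dot b(0)=0 .
\]
Moreover, the kernel of $(f,b)\mapsto d\mathcal K_{U_t}(f)-b\varphi$ on $C^{2,1/2}\times\R$ is spanned by $(\dot U_t,\dot b(t))$. So $e^{2U_t}h$ is non-degenerate whenever $\dot b(t)\ne0$.

We have $d^2\mathcal K_0(\varphi,\varphi)=4K_h\varphi^2+4\varphi\Delta\varphi=2\varphi\Delta\varphi$. Differentiating the equation twice and integrating against $\varphi$, we obtain
\[
\ddot b(0)\int_\Sigma\varphi^2\,da_h=2\int_\Sigma\varphi^2\Delta\varphi\,da_h=-4\int_\Sigma\varphi\,|d\varphi|^2\,da_h<0 .
\]
Hence there are arbitrarily small $t_1<0<t_2$ with $b(t_1)=b(t_2)$, at which $\dot b$ does not vanish. Since $\dot U_t>0$ for small $t$, the metrics $h_1=e^{2U_{t_1}}h$ and $h_2=e^{2U_{t_2}}h$ have the required properties.
\end{proof}

\end{document}
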